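# Short proofs of two theorems on unitary 2-representations of finite groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the two main theorems on 2-representations in Bartlett's thesis. The first identifies the transformations of the identity on the 2-category of unitary 2-representations of a finite group, as a braided monoidal category, with the conjugation-equivariant vector bundles over the group. We deduce it from the Yoneda lemma for the forgetful 2-functor. The second says that the complexified 2-character is unitarily fully faithful. We deduce it from a trace formula and Schur's lemma. Neither proof uses gerbes, transgression or projective character theory.

## 1. Introduction

In this paper we reprove two results of [3] about the 2-category $2\mathrm{Rep}(G)$ of unitary 2-representations of a finite group $G$. One computes its higher-categorical dimension, and the other concerns its 2-characters. The remaining main result of [3], on pivotal structures for fusion categories, is independent of these and is not treated here.

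### 1.1 Background

In the untwisted three-dimensional finite group TQFT, one expects $2\mathrm{Rep}(G)$ to be the invariant of a point. The invariant of a circle is the category $\mathrm{Hilb}_G(G)$. Its objects are families $(V_g)_{g\in G}$ of finite-dimensional Hilbert spaces with a unitary action $h\colon V_g\to V_{hgh^{-1}}$. Its morphisms are equivariant families of linear maps, with inner product
$$\langle f,f'\rangle=\frac1{|G|}\sum_g \operatorname{tr}(f_g^*f'_g).$$
The fusion product is $(V\otimes W)_g=\bigoplus_{ab=g}V_a\otimes W_b$ with the diagonal action. The braiding is
$$c(v\otimes w)=w\otimes b^{-1}v\qquad(v\in V_a,\ w\in W_b).$$
We denote this braided monoidal category by $\mathrm{Hilb}^{\mathrm{fusion}}_G(G)$.

### 1.2 From the point to the circle

Write $\operatorname{Dim}\mathcal A$ for the braided monoidal category of transformations of the identity of a 2-category $\mathcal A$, with modifications as morphisms. Transformations are always pseudonatural. The Baez–Dolan picture [2] predicts that $\operatorname{Dim}$ takes the invariant of the point to that of the circle.

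**Theorem A** (Bartlett). *For every finite group $G$ there is a braided monoidal equivalence*
$$\mathrm{Hilb}^{\mathrm{fusion}}_G(G)\simeq \operatorname{Dim}2\mathrm{Rep}(G).$$

We first compute the transformations of the *forgetful* 2-functor, which the Yoneda lemma identifies with graded Hilbert spaces. A transformation of the identity is one of these together with isomorphisms commuting it past the group elements. That is exactly an equivariant bundle.

### 1.3 The 2-characters of simple morphisms form an orthonormal basis

A 2-representation $\alpha$ has a 2-character $\chi_\alpha\in\mathrm{Hilb}_G(G)$, and a morphism $\sigma\colon\alpha\to\beta$ induces a map $\chi(\sigma)\colon\chi_\alpha\to\chi_\beta$. Let $[2\mathrm{Rep}(G)]_{\mathbb C}$ be the category whose hom-spaces are the complexified Grothendieck groups of the categories $\operatorname{Hom}(\alpha,\beta)$. These carry the inner product $([\sigma],[\tau])=\dim\operatorname{Hom}(\sigma,\tau)$.

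**Theorem B** (Bartlett). *The 2-character defines a functor*
$$\chi\colon[2\mathrm{Rep}(G)]_{\mathbb C}\to\mathrm{Hilb}_G(G)$$
*which is a unitary isomorphism on every hom-space.*

We express each matrix element of $\chi(\sigma)$ as the trace of an explicit endomorphism of the functor $\sigma$. The classical proofs of orthogonality and completeness of characters then apply directly.

### 1.4 Comparison with earlier work

The original proofs [3, 4] begin by replacing $2\mathrm{Rep}(G)$ with a 2-category of equivariant gerbes. For Theorem A, a transformation is reconstructed fibre by fibre from its value at the regular gerbe. The braiding is then transported back by movie moves along a coherent biequivalence. For Theorem B, the 2-character is matched with a push-forward of a transgressed line bundle, so that Willerton's theorem on twisted groupoid characters [17] applies. We need none of these steps.

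The ideas we do use have precedents. Without unitarity, Theorem A is an instance of the known identification of the centre of a 2-category of module categories with a Drinfeld centre; see [6], and [5] for the derived setting. The non-unitary form of our Lemma 4.1 is due to Elgueta [8]; see also [13]. Applying Yoneda to the forgetful 2-functor, before imposing equivariance, means that we never construct an inverse functor or check its compatibility with the group action.

Categorical characters were introduced by Bartlett and by Ganter and Kapranov [11]. Ganter [10] computed the centre of a category of equivariant objects using an action like the one in our Section 3.5. Huang, Xu and Zhang [12] identified the inner product of two 2-characters with the centre of the hom-category. A basis indexed by simple module functors also appears, for maps between Lagrangian algebras, in [15]. Theorem B requires the particular map $\sigma\mapsto\chi(\sigma)$ to be unitary, and we prove this without using those results. Our Lemma 3.1 and equation (7) are semisimple versions of the adjointness of bulk and boundary maps and of the Cardy condition, as in [7]. The completeness argument is modelled on [16, §2.5].

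The only results we assume are the semisimplicity of 2-Hilbert spaces [1] and general facts about 2-categories [14], stated where they are used.

### 1.5 Overview of the paper

Section 2 fixes definitions. Section 3 proves Theorem B and Section 4 proves Theorem A; these two sections are independent. The appendix compares two conventions for the braiding.

## 2. Unitary 2-representations

In this section we recall the definitions and note that $G$ acts on the natural transformations between two morphisms. Inner products are antilinear in the first variable. Juxtaposition denotes composition of functors or whiskering, and $\circ$ denotes vertical composition.

### 2.1 2-Hilbert spaces

A *2-Hilbert space* is a linear category with direct sums and split idempotents whose hom-spaces are finite-dimensional Hilbert spaces. It has an antilinear contravariant involution $*$ fixing objects, with $(fu,v)=(u,f^*v)=(f,vu^*)$. By [1], every object is an orthogonal direct sum of simple objects. We assume there are finitely many simple objects $e_i$ up to isomorphism, and put $k_i=(\mathrm{id}_{e_i},\mathrm{id}_{e_i})>0$. The formula
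$$\operatorname{Tr}_x(f)=(\mathrm{id}_x,f)=\sum_i k_i\operatorname{tr}\big(f\circ-\ \text{ on }\operatorname{Hom}(e_i,x)\big)$$
defines a nondegenerate cyclic trace.

For a finite-dimensional Hilbert space $W$, let $W\otimes x$ be an orthogonal sum of copies of $x$ indexed by an orthonormal basis of $W$. Linear maps of $W$ act through their matrices. Linear $*$-functors preserve such sums up to canonical unitary isomorphism.

Given a linear $*$-functor $F\colon H\to H'$, put $F_{\mu i}=\operatorname{Hom}(e_\mu,Fe_i)$, where Greek indices label the simple objects of $H'$. A natural transformation is freely determined by its components at simple objects, so it decomposes into *blocks*:
$$\operatorname{Nat}(F,F')=\bigoplus_{\mu,i}\operatorname{Hom}(F_{\mu i},F'_{\mu i}).$$
For $\xi\colon F\to F$ put
$$\operatorname{Tr}\xi=\sum_i k_i\operatorname{Tr}_{Fe_i}(\xi_{e_i})=\sum_{\mu,i}k_\mu k_i\operatorname{tr}\xi_{\mu i}.$$
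The inner product on $\operatorname{Nat}(F,F')$ used in [3] is $\langle\xi,\xi'\rangle=\operatorname{Tr}(\xi^*\circ\xi')$.

### 2.2 The 2-category of unitary 2-representations

A *unitary 2-representation* $\alpha$ is a 2-Hilbert space $H_\alpha$ with linear $*$-endofunctors $\alpha_g$ that are unitary on hom-spaces. It comes with associative and unital unitary isomorphisms $\alpha_g\alpha_h\cong\alpha_{gh}$ and $\mathrm{id}\cong\alpha_1$. By coherence, these give a single canonical isomorphism between any two words in the $\alpha_g$ with the same product in $G$. We omit these isomorphisms from formulas, and often write $g$ for $\alpha_g$ or $\beta_g$.

Each $g$ permutes the simple objects, with $k_{gi}=k_i$. Hence whiskering by $g$ on either side is a bijection on natural transformations that preserves $*$ and $\operatorname{Tr}$.

A *morphism* $\sigma\colon\alpha\to\beta$ is a linear $*$-functor $H_\alpha\to H_\beta$ with unitary natural isomorphisms $\sigma(g)\colon g\sigma\to\sigma g$ such that
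$$\sigma(gh)=\sigma(g)h\circ g\sigma(h),\qquad \sigma(1)=\mathrm{id}.\tag{1}$$
Composites carry the cells $(\tau\sigma)(g)=\tau\,\sigma(g)\circ\tau(g)\,\sigma$. A *2-morphism* $\sigma\to\tau$ is a natural transformation commuting with these cells.

Write $s_g=s_g^\sigma=\sigma(g)^{-1}$. For an arbitrary $\xi\in\operatorname{Nat}(\sigma,\tau)$, define $h\cdot\xi$ by
$$s^\tau_h\circ(h\cdot\xi)h=h\xi\circ s^\sigma_h.\tag{2}$$
By (1) this is an action of $G$, and it preserves $*$ and $\operatorname{Tr}$. The element $h$ carries the block $(\mu,i)$ to the block $(h\mu,hi)$. The fixed vectors are the 2-morphisms:
$$\operatorname{Hom}(\sigma,\tau)=\operatorname{Nat}(\sigma,\tau)^G.$$

In particular, $\operatorname{End}(\sigma)$ is a finite-dimensional $C^*$-algebra, and the image of a projection in it is again a morphism of 2-representations. So every morphism is an orthogonal sum of *simple* ones, meaning those with $\operatorname{End}(\sigma)=\mathbb C$. A nonzero 2-morphism $\xi$ between simple morphisms is invertible, since $\xi^*\xi$ and $\xi\xi^*$ are nonzero scalars. Thus the simple classes are an orthonormal basis of the complexified Grothendieck group of $\operatorname{Hom}(\alpha,\beta)$.

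## 3. The 2-character functor

In this section we prove Theorem B. We first remove the adjoint functors from the definition of $\chi(\sigma)$, and then prove functoriality, orthogonality and completeness.

### 3.1 The definition

The 2-character of $\alpha$ has fibres $\chi_\alpha(g)=\operatorname{Nat}(\mathrm{id},\alpha_g)$. The action is $h\cdot\theta=h\theta h^{-1}$, or equivalently $(h\cdot\theta)h=h\theta$. It is unitary by Section 2.2.

For each $i$ fixed by $g$, choose $\theta_i\in\chi_\alpha(g)$ unitary at $e_i$ and zero at the other simple objects. The vectors $\theta_i/k_i$ form an orthonormal basis of $\chi_\alpha(g)$. Choose $\varphi_\mu\in\chi_\beta(g)$ in the same way.

A morphism $\sigma\colon\alpha\to\beta$ has a right adjoint functor $\sigma^R$, for example $y\mapsto\bigoplus_i\operatorname{Hom}(\sigma e_i,y)\otimes e_i$. Let $\varepsilon$ be the counit, and write $f^\sharp\colon x\to\sigma^Ry$ for the transpose of $f\colon\sigma x\to y$. The even-handed structure of [3] supplies the map $n\colon\mathrm{id}\to\sigma\sigma^R$ determined by
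$$\operatorname{Tr}_y(f\circ n_y)=\operatorname{Tr}_{\sigma^Ry}(f^\sharp)\qquad\text{for all }f\colon\sigma\sigma^Ry\to y.\tag{3}$$
It exists because the trace is nondegenerate, and it is natural because the trace is cyclic. The definition in [3] is
$$\chi(\sigma)_g\,\theta=g\varepsilon\circ s_g\sigma^R\circ\sigma\theta\sigma^R\circ n.\tag{4}$$

### 3.2 Matrix elements are traces

For $\theta\in\chi_\alpha(g)$ and $\varphi\in\chi_\beta(g)$, define
$$\omega_\sigma(\varphi,\theta)=\Big(\sigma\xrightarrow{\ \sigma\theta\ }\sigma g\xrightarrow{\ s_g\ }g\sigma\xrightarrow{\ \varphi^*\sigma\ }\sigma\Big).$$
This is linear in $\theta$ and antilinear in $\varphi$.

**Lemma 3.1.** $\langle\varphi,\chi(\sigma)_g\theta\rangle=\operatorname{Tr}\omega_\sigma(\varphi,\theta)$.

*Proof.* Write $\omega=\omega_\sigma(\varphi,\theta)$. By the interchange law, $\varphi^*\circ\chi(\sigma)_g\theta=\varepsilon\circ\omega\sigma^R\circ n$. By (3), the trace of this at $e_\mu$ equals $\operatorname{Tr}_{\sigma^Re_\mu}(m)$, where $m=(\varepsilon_{e_\mu}\circ\omega_{\sigma^Re_\mu})^\sharp$.

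The adjunction identifies $\operatorname{Hom}(e_i,\sigma^Re_\mu)$ with $\operatorname{Hom}(\sigma e_i,e_\mu)$, which is the dual of $\sigma_{\mu i}$. By naturality of $\omega$, it turns postcomposition with $m$ into precomposition with $\omega_{e_i}$. Hence $\operatorname{Tr}_{\sigma^Re_\mu}(m)=\sum_ik_i\operatorname{tr}\omega_{\mu i}$. Multiply by $k_\mu$ and sum over $\mu$. ∎

In particular, (4) does not depend on the choice of adjoint.

**Lemma 3.2.** *Let $\theta\in\chi_\alpha(g)$ and $\varphi\in\chi_\beta(g)$.*

1. *For $h\in G$, we have $h\cdot\omega_\sigma(\varphi,\theta)=\omega_\sigma(h\cdot\varphi,h\cdot\theta)$.*
2. *For $\xi\in\operatorname{Nat}(\sigma,\tau)$, we have $\omega_\tau(\varphi,\theta)\circ(g\cdot\xi)=\xi\circ\omega_\sigma(\varphi,\theta)$.*
3. *The $(\mu,i)$ block of $\omega_\sigma(\varphi_\mu,\theta_i)$ is a unitary operator $u^\sigma_{\mu i}$, and its other blocks vanish.*

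*Proof.* For part 1, put $g'=hgh^{-1}$. Since $g'h=hg$, equation (1) gives $g's_h\circ s_{g'}h=hs_g\circ s_hg$. Using the interchange law in the first and last steps,
$$\begin{aligned}
s_h\circ\omega_\sigma(h\cdot\varphi,h\cdot\theta)h&=h\varphi^*\sigma\circ g's_h\circ s_{g'}h\circ\sigma h\theta\\
&=h\varphi^*\sigma\circ hs_g\circ s_hg\circ\sigma h\theta\\
&=h\,\omega_\sigma(\varphi,\theta)\circ s_h.
\end{aligned}$$
Now compare with (2).

For part 2, interchange and (2) give
$$\omega_\tau(\varphi,\theta)\circ(g\cdot\xi)=\varphi^*\tau\circ s^\tau_g\circ(g\cdot\xi)g\circ\sigma\theta=\varphi^*\tau\circ g\xi\circ s_g^\sigma\circ\sigma\theta=\xi\circ\omega_\sigma(\varphi,\theta).$$

For part 3, the map $\sigma\theta_i$ is unitary on the blocks with second index $i$ and zero on the rest. The map $\varphi_\mu^*\sigma$ is unitary on the blocks with first index $\mu$ and zero on the rest. Finally, $s_g$ is unitary. ∎

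Lemma 3.1 and part 3 give the matrix of $\chi(\sigma)_g$ in our orthonormal bases:
$$\big\langle\varphi_\mu/k_\mu,\ \chi(\sigma)_g\,\theta_i/k_i\big\rangle=\operatorname{tr}u^\sigma_{\mu i}.\tag{5}$$

### 3.3 Functoriality

**Proposition 3.3.** *The 2-character defines a linear functor $[2\mathrm{Rep}(G)]_{\mathbb C}\to\mathrm{Hilb}_G(G)$.*

*Proof.* By Lemmas 3.1 and 3.2(1), the map $\chi(\sigma)$ is equivariant. By Lemma 3.2(2), the $\omega_\sigma$ commute with 2-morphisms. So $\chi(\sigma)$ is additive and depends only on the isomorphism class of $\sigma$. Lemma 3.1 also gives $\chi(\mathrm{id})=\mathrm{id}$.

For a composite $\tau\sigma$, use the adjoint $\sigma^R\tau^R$, with counit $\varepsilon^\tau\circ\tau\varepsilon^\sigma\tau^R$. Applying (3) first to $\tau$ and then to $\sigma$ shows that $n^{\tau\sigma}=\tau n^\sigma\tau^R\circ n^\tau$. Substitute these and $s_g^{\tau\sigma}=s_g^\tau\sigma\circ\tau s_g^\sigma$ into (4). Interchanging $s^\tau_g$ with $\varepsilon^\sigma$ gives $\chi(\tau\sigma)=\chi(\tau)\chi(\sigma)$. ∎

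### 3.4 Orthogonality

**Proposition 3.4.** *For $\sigma,\tau\colon\alpha\to\beta$ we have $\langle\chi(\tau),\chi(\sigma)\rangle=\dim\operatorname{Hom}(\sigma,\tau)$.*

*Proof.* We compute the trace of $g$ on $\operatorname{Nat}(\sigma,\tau)$. Only the blocks with $g\mu=\mu$ and $gi=i$ contribute. On such a block, Lemma 3.2 gives
$$g\cdot\xi=(u^\tau_{\mu i})^*\,\xi\,u^\sigma_{\mu i}.\tag{6}$$
This operator has trace $\overline{\operatorname{tr}u^\tau_{\mu i}}\,\operatorname{tr}u^\sigma_{\mu i}$. Summing over the blocks and using (5), we get
$$\operatorname{tr}\big(g\text{ on }\operatorname{Nat}(\sigma,\tau)\big)=\operatorname{tr}\big(\chi(\tau)_g^*\,\chi(\sigma)_g\big).\tag{7}$$
The average of the left side over $G$ is $\dim\operatorname{Nat}(\sigma,\tau)^G$. The average of the right side is $\langle\chi(\tau),\chi(\sigma)\rangle$. ∎

### 3.5 Completeness

**Proposition 3.5.** *If $f\in\operatorname{Hom}(\chi_\alpha,\chi_\beta)$ is orthogonal to every $\chi(\sigma)$, then $f=0$.*

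*Proof.* For each $\sigma\colon\alpha\to\beta$ put
$$z_\sigma=\sum_g\sum_\theta\omega_\sigma(f_g\theta,\theta),$$
where $\theta$ runs over an orthonormal basis of $\chi_\alpha(g)$. The sum does not depend on the bases. Since $f$ is equivariant, Lemma 3.2(1) shows that $z_\sigma$ is $G$-invariant, so it is a 2-morphism. By Lemma 3.1,
$$\operatorname{Tr}z_\sigma=|G|\,\langle f,\chi(\sigma)\rangle=0.$$
If $\sigma$ is simple, then $z_\sigma$ is a scalar of trace zero, and so vanishes. By Lemma 3.2(2), the $z_\sigma$ commute with the inclusions of summands. Therefore $z_\sigma=0$ for every $\sigma$.

We test this on an analogue of the regular representation. Take a linear $*$-functor $F\colon H_\alpha\to H_\beta$ with every $F_{\mu i}\ne0$, such as $Fx=\bigoplus_{i,\mu}\operatorname{Hom}(e_i,x)\otimes e_\mu$. Put
$$\rho=\bigoplus_{h\in G}hFh^{-1}.$$
This is a morphism $\alpha\to\beta$, with $\rho(g)$ given by the canonical identifications $g(hFh^{-1})\cong\big((gh)F(gh)^{-1}\big)g$.

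For $\theta_i\in\chi_\alpha(g)$ and $\varphi_\mu\in\chi_\beta(g)$, the operator $\omega_\rho(\varphi_\mu,\theta_i)$ is supported in the block $(\mu,i)$. There it maps the nonzero summand $h=1$ injectively into the summand $h=g^{-1}$. So these operators, indexed by the triples $(g,\mu,i)$ with $g\mu=\mu$ and $gi=i$, are linearly independent. But
$$0=z_\rho=\sum_{g,\mu,i}\frac{\overline{\langle\varphi_\mu,f_g\theta_i\rangle}}{k_\mu^2k_i^2}\ \omega_\rho(\varphi_\mu,\theta_i).$$
Hence every matrix element of $f$ vanishes. ∎

*Proof of Theorem B.* By Proposition 3.3, $\chi$ is a functor. By Propositions 3.4 and 3.5, it sends the orthonormal basis of simple classes to an orthonormal basis of $\operatorname{Hom}(\chi_\alpha,\chi_\beta)$. ∎

## 4. The higher-categorical dimension

In this section we prove Theorem A. As in [3], a transformation $T$ has invertible cells $T(\sigma)\colon T_\beta\sigma\to\sigma T_\alpha$. The braiding $TS\to ST$ of $\operatorname{Dim}2\mathrm{Rep}(G)$ has components $T(S_\alpha)$.

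### 4.1 The model: ordinary representations

By the Yoneda lemma, the endomorphisms of the forgetful functor on $\operatorname{Rep}(G)$ form the group algebra $\mathbb C[G]$. Such an endomorphism is a transformation of the identity exactly when its components are intertwiners, that is, when it commutes with every $g$. This gives the centre of $\mathbb C[G]$. We take the same two steps for 2-representations.

### 4.2 Transformations of the forgetful 2-functor

Let $U\colon2\mathrm{Rep}(G)\to\mathrm{Cat}$ send $\alpha$ to $H_\alpha$. Let $\operatorname{End}(U)$ be the monoidal category of transformations $U\Rightarrow U$ and modifications. Each $g\in G$ gives an object $A_g$ of $\operatorname{End}(U)$, with components $\alpha_g$ and cells $\sigma(g)$. By (1), the isomorphisms $\alpha_g\alpha_h\cong\alpha_{gh}$ and $\mathrm{id}\cong\alpha_1$ are modifications. So $g\mapsto A_g$ is a monoidal functor.

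Let $R$ be the 2-Hilbert space of finite-dimensional $G$-graded Hilbert spaces, with $(f,f')=\operatorname{tr}f^*f'$ and the convolution product. Write $\delta_g$ for $\mathbb C$ placed in degree $g$. Extending $\delta_g\mapsto A_g$ additively gives a monoidal functor
$$\Phi\colon R\to\operatorname{End}(U),\qquad \Phi^V_\alpha=\bigoplus_gV_g\otimes\alpha_g,\qquad\Phi^V(\sigma)=\bigoplus_g\mathrm{id}_{V_g}\otimes\sigma(g).$$
Each $\Phi^V_\alpha$ is a linear $*$-functor. Also, $\Phi$ preserves $*$, and its monoidal structure maps are unitary.

We use two general facts [14, Chapters 6 and 8].

- A transformation whose components are equivalences is itself an equivalence.
- (Yoneda.) For a pseudofunctor $P\colon\mathcal A\to\mathrm{Cat}$ and an object $a$, evaluation at $\mathrm{id}_a$ is an equivalence from the category of transformations $\operatorname{Hom}(a,-)\Rightarrow P$ to $P(a)$.

**Lemma 4.1.** *The monoidal functor $\Phi$ is an equivalence.*

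*Proof.* Regard $R$ as a unitary 2-representation, with $g$ acting by $\delta_g\otimes-$. Evaluation at $\delta_1$ is a functor $\operatorname{Hom}(R,\alpha)\to H_\alpha$, strictly natural in $\alpha$.

This functor is fully faithful. Indeed, a natural transformation $\xi\colon\sigma\to\tau$ is a free choice of the components $\xi_{\delta_g}$. By (1), it is a 2-morphism exactly when
$$\xi_{\delta_g}=\tau(g)_{\delta_1}\circ\alpha_g(\xi_{\delta_1})\circ\sigma(g)_{\delta_1}^{-1}\qquad\text{for all }g.$$
It is also essentially surjective. Given $x\in H_\alpha$, the functor $W\mapsto\Phi^W_\alpha x$ is a morphism $R\to\alpha$ through the unitaries $\alpha_g\Phi_\alpha^Wx\cong\Phi_\alpha^{\delta_g\otimes W}x$. Its value at $\delta_1$ is isomorphic to $x$.

Thus $\operatorname{Hom}(R,-)\simeq U$, and Yoneda shows that $T\mapsto T_R(\delta_1)$ is an equivalence $\operatorname{End}(U)\to R$. Its composite with $\Phi$ is $V\mapsto\bigoplus_gV_g\otimes\delta_g\cong V$. So $\Phi$ is an equivalence too. ∎

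### 4.3 Transformations of the identity

Let $M$ be a monoidal category with a monoidal functor $g\mapsto A_g$ from $G$. Define $M^G$ to be the category of objects $T\in M$ equipped with isomorphisms $t_g\colon A_gT\to TA_g$ satisfying
$$t_{gh}=t_gA_h\circ A_gt_h,\qquad t_1=\mathrm{id}.$$
Morphisms are those of $M$ that commute with the $t_g$. The product of $(T,t)$ and $(T',t')$ is $TT'$, with the isomorphisms $Tt'_g\circ t_gT'$.

**Lemma 4.2.** *The category $\operatorname{Dim}2\mathrm{Rep}(G)$ is the full monoidal subcategory of $\operatorname{End}(U)^G$ on the objects for which every $T_\alpha$ is a linear $*$-functor and every $t_{g,\alpha}$ is unitary.*

*Proof.* A transformation $T$ of the identity consists of the following data.

- Linear $*$-functors $T_\alpha$, with unitaries $t_{g,\alpha}=T_\alpha(g)$ satisfying (1).
- Natural isomorphisms $T(\sigma)$, natural in $\sigma$ and compatible with composites and identities. These make $T$ an object of $\operatorname{End}(U)$.

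The only further condition is that each $T(\sigma)$ be a 2-morphism of 2-representations. It reads
$$\big[T(\sigma)\alpha_g\circ T_\beta\,\sigma(g)\big]\circ t_{g,\beta}\,\sigma=\sigma\,t_{g,\alpha}\circ\big[\sigma(g)T_\alpha\circ\beta_gT(\sigma)\big].$$
The two brackets are the cells $(TA_g)(\sigma)$ and $(A_gT)(\sigma)$. So the condition says exactly that $t_g$ is a modification $A_gT\to TA_g$.

In both categories, a morphism is a family of natural transformations $T_\alpha\to T'_\alpha$ commuting with the cells $t_{g,\alpha}$ and $T(\sigma)$. The two products are given by the same formulas. ∎

### 4.4 Completing the proof

*Proof of Theorem A.* The monoidal equivalence $\Phi$ carries $g\mapsto\delta_g$ to $g\mapsto A_g$. It therefore induces a monoidal equivalence $R^G\to\operatorname{End}(U)^G$.

An isomorphism $\delta_g\otimes V\to V\otimes\delta_g$ is a family of isomorphisms $V_b\to V_{gbg^{-1}}$. So $R^G$ is the category of conjugation-equivariant bundles with the fusion product, where the action need not be unitary. Averaging the inner product over $G$ makes any such bundle isomorphic to a unitary one. Hence the restriction
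$$\Phi\colon\mathrm{Hilb}_G(G)\to\operatorname{End}(U)^G$$
is still a monoidal equivalence. By Lemma 4.2, it takes values in the full subcategory $\operatorname{Dim}2\mathrm{Rep}(G)$, and so it is a monoidal equivalence onto that subcategory.

It remains to identify the braiding. Its component at $\alpha$ is
$$\Phi^V(\Phi^W_\alpha)=\bigoplus_a\mathrm{id}_{V_a}\otimes\Phi^W_\alpha(a).$$
By construction, the cell $\Phi^W_\alpha(a)$ is the image under $\Phi$ of the map $\delta_a\otimes W\to W\otimes\delta_a$ given by the action of $a$. So $\Phi$ is braided for
$$c'(v\otimes w)=aw\otimes v\qquad(v\in V_a).$$
This is the fusion braiding in Freed's convention [9]. Composing with the braided equivalence in the appendix gives the theorem for the braiding $c$. ∎

## Appendix. The two conventions for the braiding

We give a braided equivalence $I\colon(\mathrm{Hilb}_G(G),c)\to(\mathrm{Hilb}_G(G),c')$. Put $(IV)_g=V_{g^{-1}}$, with the same action. This is an involution of the underlying category. Define
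$$J\colon IV\otimes IW\to I(V\otimes W),\qquad J(v\otimes w)=bv\otimes w\qquad(v\in V_a,\ w\in W_b).$$
The map $J$ is equivariant and invertible, and it preserves the degree $a^{-1}b^{-1}$. It is the identity when either factor is the unit.

For a third vector $x$ of original degree $d$, both ways of applying $J$ twice send $v\otimes w\otimes x$ to $dbv\otimes dw\otimes x$. So $I$ is monoidal. Finally,
$$I(c)\,J(v\otimes w)=w\otimes v=J(a^{-1}w\otimes v)=J\,c'(v\otimes w),$$
so $I$ is braided.

## References

1. J. C. Baez, Higher-dimensional algebra II: 2-Hilbert spaces, *Adv. Math.* 127 (1997), 125–189.
2. J. C. Baez and J. Dolan, Higher-dimensional algebra and topological quantum field theory, *J. Math. Phys.* 36 (1995), 6073–6105.
3. B. Bartlett, *On unitary 2-representations of finite groups and topological quantum field theory*, PhD thesis, University of Sheffield, arXiv:0901.3975.
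4. B. Bartlett, The geometry of unitary 2-representations of finite groups and their 2-characters, arXiv:0807.1329.
5. D. Ben-Zvi, J. Francis and D. Nadler, Integral transforms and Drinfeld centers in derived algebraic geometry, arXiv:0805.0157.
6. N. Bortolussi and M. Mombelli, The adjoint algebra for 2-categories, arXiv:2005.05271.
7. A. Căldăraru and S. Willerton, The Mukai pairing, I: a categorical approach, arXiv:0707.2052.
8. J. Elgueta, On the regular representation of an (essentially) finite 2-group, arXiv:0907.0978.
9. D. Freed, Quantum groups from path integrals, arXiv:q-alg/9501025.
10. N. Ganter, Inner products of 2-representations, arXiv:1110.1711.
11. N. Ganter and M. Kapranov, Representation and character theory in 2-categories, *Adv. Math.* 217 (2008), 2268–2300.
12. M. Huang, H. Xu and Z.-H. Zhang, The 2-character theory of finite 2-groups, arXiv:2404.01162.
13. M. Huang and Z.-H. Zhang, Tannaka–Krein duality for finite 2-groups, arXiv:2305.18151.
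14. N. Johnson and D. Yau, *2-Dimensional Categories*, Oxford University Press, 2021.
15. C. Jones and X. Yang, On the structure of categorical duality operators, arXiv:2603.09949.
16. J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.
17. S. Willerton, The twisted Drinfeld double of a finite group via gerbes and finite groupoids, *Algebr. Geom. Topol.* 8 (2008), 1419–1457.
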